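\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\RSR}{R_{\mathrm{SR}}}

\begin{document}
\title{Shared Randomness versus Entanglement\\ in the Reverse Shannon Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Free shared randomness allows a classical channel to be simulated by noiseless communication at the rate of its capacity. The quantum versions of this theorem use entanglement. Winter conjectured in 2002 that, for classical-quantum channels, shared randomness and qubits sent at the rate of the Holevo information would suffice. We disprove the conjecture and identify all the cases in which its conclusion holds: the output states must be pure, apart from a classical part and a part that carries no further information about the input. Full-rank states therefore qualify only if they commute. In every other case the fidelity decays exponentially, even at rates slightly above the Holevo information. The failure can be almost total. There are channels with $m$ output qubits and capacity $t$ whose simulation takes at least $\frac{t}{t+1}m-\frac t2$ qubits per use. We also determine, for every quantum channel and every i.i.d.\ input, exactly how much entanglement and shared randomness a simulation at the optimal communication rate requires. The answer is a single-letter region given by the Koashi--Imoto decomposition of the output.
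\end{abstract}

\section{Introduction}

By the reverse Shannon theorem~\cite{BSST,Winter02}, two parties who share random bits can imitate a noisy classical channel while communicating only at the rate of its capacity. For classical channels this task is now understood in fine detail. The amount of randomness needed was found in~\cite{Cuff,BDHSW} and the second-order rate in~\cite{CRBT}. Li, Li and Yu~\cite{LLY} obtained the reliability function and the strong converse exponent under all R\'enyi divergences, and asked how their theory carries over to quantum channels.

The existing quantum theory changes the model at this point. The quantum reverse Shannon theorem~\cite{BDHSW,BCR} and the exponents derived for it~\cite{LiYao,OYB} grant the parties entanglement in place of random bits. Whether this change is necessary is an old question. For a classical-quantum channel $x\mapsto\rho_x$ with a random input, simulation by sending qubits is the same task as visible compression of the mixed states $\rho_x$. The Holevo information $\chi$ is a lower bound on the qubit rate~\cite{Horodecki,BCFJS}. It is attained for pure states~\cite{Schumacher} and, with shared randomness, for commuting states~\cite{DVC,Winter02}. Winter~\cite{Winter02} conjectured that with shared randomness it is attained for all states. To our knowledge the conjecture has remained open.

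Several neighbouring problems have been solved. Without shared randomness, the visible rate is a regularized entanglement of purification~\cite{Hayashi}. Simulation with limited entanglement is also described by multi-letter expressions~\cite{BDHSW,KhanianLeung}. These expressions are hard to evaluate, and they do not show when $\chi$ is reached. Blind compression, in which the sender receives $\rho_x$ and not $x$, was solved by Koashi and Imoto~\cite{KI01,KI02}. It was extended to general sources in~\cite{KhanianWinter} and given an exponential strong converse in~\cite{Kuroiwa}. Blind converses do not apply to a sender who knows $x$, as commuting states show. Finally, there are ensembles of small Holevo information of which a \emph{single} state cannot be compressed much without entanglement~\cite{JRS,BHN}. These one-shot results do not bound the asymptotic rate.

In this paper we settle Winter's conjecture, and we determine the assistance that the reverse Shannon theorem needs. The results are the following.
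\begin{enumerate}
\item We characterize the classical-quantum channels that can be simulated at rate $\chi$ with shared randomness. They are built from the two known cases, pure states and commuting states. For all other channels we prove an exponential strong converse on an interval of rates above $\chi$.
\item For every quantum channel and i.i.d.\ input, we find all rates of bits, qubits, entanglement and shared randomness that are compatible with the optimal communication cost. The region is single-letter. For a channel whose outputs have no common invariant subspace, shared randomness saves no entanglement at all.
\item We give explicit channels of bounded capacity that are nearly incompressible without entanglement. For a family of capacity one bit with $m$ output qubits, we show that the cost is $m/2+O(1)$ qubits and determine it to within about half a qubit.
\end{enumerate}

The first two results rest on one observation. At the optimal rate, everything the receiver holds tells him essentially no more about the input than the simulated output does. His remaining systems can then be approximately regenerated from the output, one letter at a time, by an operation that does not use the input and barely disturbs the output. The Koashi--Imoto theorem restricts such operations, and so it applies even though the sender knows the input. Our stability lemma is a variant of the continuity arguments in~\cite{KI01,KhanianWinter}. The Koashi--Imoto theorem was combined with approximate recoverability, for a different task, in~\cite{WSM}. The strong converse uses a blowing-up argument; see~\cite{BeigiTomamichel} for recent quantum arguments of this kind.

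Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:main} states the results. Section~\ref{sec:region} derives the rate region. Section~\ref{sec:sr} treats simulation without entanglement, and Section~\ref{sec:gap} the incompressible channels. Section~\ref{sec:conclusion} lists what remains open. The other published results that we use are stated in the Appendix.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

All alphabets are finite, all Hilbert spaces are finite dimensional, and $\log$ has base $2$. The size of a classical register or the dimension of a quantum system $A$ is $|A|$. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert--Schmidt and operator norms. The fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. The von Neumann entropy is $S$, written $H$ for classical registers, and $h$ is the binary entropy. Conditional entropy and mutual information are written $S(A|B)$ and $I(A:B|C)$. For a state $\sigma$ whose systems include $R^nB^n$, its \emph{average letter} is
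\begin{equation}
\bar\sigma:=\frac1n\sum_{i=1}^n\sigma_{R_iB_i}.
\end{equation}

\subsection{The Koashi--Imoto Decomposition}

We use the following theorem of Koashi and Imoto~\cite{KI02}, in the bipartite form of~\cite{HJPW,KhanianWinter}.

\begin{lemma}\label{lem:KI}
Let $\omega_{RB}$ be a state with $\omega_B>0$. There is a decomposition $B=\bigoplus_jQ_j\otimes N_j$ in which
\begin{equation}\label{eq:KI}
\omega_{RB}=\bigoplus_jp_j\,\omega^j_{RQ_j}\otimes\tau^j_{N_j},
\end{equation}
with probabilities $p_j>0$ and states $\omega^j,\tau^j$, and which has the following property. Every isometry $V:B\to B\otimes F$ with $\Tr_FV\omega V^\dagger=\omega$ is of the form $V=\bigoplus_j1_{Q_j}\otimes V_j$, with isometries $V_j:N_j\to N_j\otimes F$.
\end{lemma}

The label $j$, the factors $Q_j$ and the factors $N_j$ are called the classical, quantum and redundant parts of $B$. Let $J$ denote the outcome of measuring $j$. Entropic quantities without a subscript that involve the single-letter systems $R,B,J,Q$ refer to $\omega$. In particular,
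\begin{equation}
S(Q|J)=\sum_jp_jS(Q_j)_{\omega^j},\qquad I(R:Q|J)=\sum_jp_jI(R:Q_j)_{\omega^j},
\end{equation}
and
\begin{equation}\label{eq:split}
I(R:B)=I(R:J)+I(R:Q|J).
\end{equation}
Let $\Pi_j$ project onto $Q_j\otimes N_j$. The channel that measures $j$ and discards the quantum part is
\begin{equation}
\mathcal G(Z):=\bigoplus_j\Tr_{Q_j}(\Pi_jZ\Pi_j),
\end{equation}
with output system $G=\bigoplus_jN_j$. An entropy that involves $G$ or $J$ is evaluated after $\mathcal G$, or the measurement of $j$, has been applied to the corresponding copy of $B$.

\section{Problem Statement and Main Results}\label{sec:main}

\subsection{Channel Simulation}

Fix a quantum channel $\mathcal N:A\to B$ and an input state with purification $\psi_{RA}$. Put $\omega_{RB}=\mathcal N(\psi_{RA})$. A protocol of length $n$ starts from $\psi^{\otimes n}$, with $A^n$ held by Alice. Alice and Bob also share an independent random variable $K$ and a maximally entangled state, of which Bob holds the half $T$. Alice acts on her systems, depending on $K$, and sends a classical message $L$ and a quantum message $M$. Bob applies a channel $MT\to B^n$ that depends on $(K,L)$. The resulting state is $\sigma_{R^nB^n}$, and the error is $\frac12\|\sigma_{R^nB^n}-\omega^{\otimes n}\|_1$.

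A tuple $(c,q,e,r)$ of nonnegative numbers is \emph{achievable} if there are protocols with vanishing error for which
\begin{equation}
\log|L|\le nc+o(n),\quad\log|M|\le nq+o(n),\quad\log|T|\le ne+o(n),\quad\log|K|\le nr+o(n).
\end{equation}
The value $r=\infty$ means that $|K|$ is unrestricted. The achievable set is closed. We assume that $\omega_B>0$. This loses nothing, since Bob can follow his decoder by a letterwise channel that maps into the support of $\omega_B$ and fixes the states on it.

A classical-quantum channel $\mathcal W:x\mapsto\rho_x$ with an input distribution $P$ of full support is the special case in which $R=X$ and
\begin{equation}
\omega_{XB}=\sum_xP(x)\proj x\otimes\rho_x,\qquad\chi:=I(X:B).
\end{equation}
Here we may assume that Alice is simply given $x^n\sim P^n$. Indeed, measuring $A^n$ first amounts to dephasing $X^n$, which cannot increase the error. The simulation rate with shared randomness is
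\begin{equation}
\RSR(\mathcal W,P):=\inf\{c+q:\ (c,q,0,\infty)\text{ is achievable}\}.
\end{equation}
Because a qubit can carry a bit, this is also the least qubit rate.

A protocol that is accurate on every input, as required in~\cite{LLY}, is accurate on every i.i.d.\ input. Our converse bounds therefore hold for worst-case simulation as well.

\subsection{Main Results}

The first theorem says when shared randomness is enough. Write $S(Q|XJ)=S(Q|J)-I(X:Q|J)$.

\begin{theorem}\label{thm:sr}
For a classical-quantum channel $\mathcal W$ and an input distribution $P$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\RSR(\mathcal W,P)=\chi$.
\item $S(Q|XJ)=0$.
\item There is a decomposition $B=\bigoplus_jQ_j\otimes N_j$ in which, for all $x$,
\begin{equation}\label{eq:flagged}
\rho_x=\bigoplus_jp(j|x)\,\proj{\varphi_{x,j}}\otimes\tau^j,
\end{equation}
with unit vectors $\varphi_{x,j}\in Q_j$ and states $\tau^j$ that do not depend on $x$.
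\end{enumerate}
In particular, if all $\rho_x$ have full rank, then $\RSR(\mathcal W,P)=\chi$ if and only if they commute.

If these conditions fail, there are $\delta,\gamma>0$ with the following property. For all large $n$, every protocol with $\log(|L||M||T|)\le n(\chi+\delta)$ and arbitrary shared randomness satisfies
\begin{equation}\label{eq:sc}
F(\sigma_{X^nB^n},\omega^{\otimes n})\le2^{-\gamma n}\qquad\text{and}\qquad\|\bar\sigma-\omega\|_1>\delta.
\end{equation}
\end{theorem}

Any two noncommuting mixed qubit states are thus a counterexample to Winter's conjecture. The second inequality in Eq.~\eqref{eq:sc} shows that a letterwise error criterion would not rescue it.

The first inequality bears on the question raised in~\cite{LLY}. The sandwiched R\'enyi divergences of order at least $\frac12$ are bounded below by $-\log F$. So if a capacity-achieving ensemble violates (iii), the strong converse exponent under shared randomness stays positive on an interval \emph{above} the capacity. For orders in $[\frac12,1]$, this exponent vanishes at the capacity for classical channels~\cite{LLY}. The same is true at order $\frac12$ with free entanglement~\cite{OYB}.

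We turn to arbitrary quantum channels. Every achievable tuple has $c+2q\ge I(R:B)$, and the quantum reverse Shannon theorem gives equality when entanglement is free~\cite{BDHSW}. The next theorem determines the assistance that equality requires.

\begin{theorem}\label{thm:region}
For any quantum channel and any input state, a tuple with $c+2q=I(R:B)$ is achievable if and only if
\begin{align}
q+e&\ge S(Q|J),\label{eq:a}\\
c+q+e&\ge I(R:J)+S(Q|J),\label{eq:b}\\
c+q+e+r&\ge H(J)+S(Q|J).\label{eq:c}
\end{align}
In particular, with $I(R:B)$ classical bits per use, no quantum communication and unlimited shared randomness, the least entanglement rate is $S(Q|J)$.
\end{theorem}

For a classical channel, $Q$ is trivial and $J$ is the minimal sufficient statistic of the output. With $q=e=0$ we then recover the randomness cost $H(J|X)$ found by Cuff~\cite{Cuff}. At the other extreme, suppose that the input has full rank and the outputs of $\mathcal N$ have no nontrivial common invariant subspace. Then Eq.~\eqref{eq:KI} has one block and no redundant part, and the three conditions reduce to $q+e\ge S(B)$, whatever the value of $r$. The protocol of~\cite{BDHSW}, which transfers the whole output coherently, is then optimal in entanglement even against unlimited shared randomness.

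The last theorem shows that the gap in Theorem~\ref{thm:sr} can be nearly as large as the output system allows. Let $\mathcal P_m=\{1,\sigma_x,\sigma_y,\sigma_z\}^{\otimes m}$ and $1\le t\le m$. An input of the channel $\mathcal W_{m,t}$ is a list $x=(s_1g_1,\dots,s_tg_t)$. Here the $s_j$ are signs, and the $g_j\in\mathcal P_m$ commute and are independent, meaning that no nonempty subproduct is a multiple of the identity. The output is the normalized projector onto the corresponding stabilizer code:
\begin{equation}
\rho_x=2^{t-m}\Pi_x,\qquad\Pi_x=\prod_{j=1}^t\frac{1+s_jg_j}2.
\end{equation}
Let $P$ be uniform. Each output has entropy $m-t$ and the average output is maximally mixed. Hence $\chi=t$, and this is also the capacity.

\begin{theorem}\label{thm:gap}
Every achievable tuple for $(\mathcal W_{m,t},P)$, with any $r\le\infty$, satisfies
\begin{equation}\label{eq:gap}
c+q+e\ge\frac t{t+1}\,m-\frac t2.
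\end{equation}
For $t=1$ and $m\ge2$,
\begin{equation}\label{eq:gapone}
\frac{m+1}2+\frac12\log(1-4^{-m})\le\RSR(\mathcal W_{m,1},P)\le\frac m2+1.
\end{equation}
\end{theorem}

With entanglement, $t$ classical bits per use are enough for $\mathcal W_{m,t}$. With shared randomness, a fixed large $t$ and $m\to\infty$, one can hardly improve on sending all $m$ qubits.

\section{Assistance at the Optimal Rate}\label{sec:region}

This section proves Theorem~\ref{thm:region}.

\subsection{Achievability Bound}

The protocol combines two known ones. The classical part is sent by Winter's measurement compression~\cite{Winter04}, and the quantum part by state splitting~\cite{Devetak,ADHW}. We include the argument because the two must be composed.

\begin{proposition}\label{prop:basic}
For any decomposition of the form~\eqref{eq:KI}, whether or not it has the last property in Lemma~\ref{lem:KI}, the following tuple is achievable:
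\begin{equation}\label{eq:base}
c_0=I(R:J),\quad q_0=\tfrac12I(R:Q|J),\quad e_0=S(Q|J)-q_0,\quad r_0=H(J)-c_0.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $\phi^j_{RQ_jA'}$ purify $\omega^j$. Write $\phi^{j^n}$ and $\omega^{j^n}$ for tensor products over the letters of $j^n$. Fix $\epsilon>0$, and let $K$ be uniform. Take $|L|=\lceil2^{n(c_0+\epsilon)}\rceil$ and $|K|=\lceil2^{n(r_0+\epsilon)}\rceil$, and draw words $j^n(k,l)$ independently from $p^n$. We apply Lemma~\ref{lem:tools}(iii) twice, first to the states $\omega^j_R$ and then to the orthogonal states $\proj j$. It gives a choice of words such that
\begin{equation}\label{eq:cover}
\frac1{|K|}\sum_k\Big\|\frac1{|L|}\sum_l\omega_{R^n}^{j^n(k,l)}-\omega_R^{\otimes n}\Big\|_1\to0,
\end{equation}
and such that, for uniform $(k,l)$, the law of $j^n(k,l)$ approaches $p^n$ in total variation.

For each $k$, the vector $|L|^{-1/2}\sum_l\ket l\ket{\phi^{j^n(k,l)}}$ purifies the mixture in Eq.~\eqref{eq:cover}. By Uhlmann's theorem, Alice can produce it from $\psi^{\otimes n}$ with an error that vanishes on average over $k$. She then measures $l$ and sends it. Up to a vanishing error, both parties now know a word $j^n$ with law $p^n$, and Alice shares $\phi^{j^n}$ with $R^n$.

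With probability tending to one, every letter $j$ occurs between $n(p_j-\epsilon)$ and $n(p_j+\epsilon)$ times. For each $j$, the parties apply Lemma~\ref{lem:tools}(iv) to the copies of $\phi^j$. This moves all the systems $Q_j$ to Bob, at qubit rate $q_0+O(\epsilon)$ and entanglement rate $e_0+O(\epsilon)$. Bob appends the states $\tau^j$. The average over $j^n$ of the resulting state is close to $\omega^{\otimes n}$. Let $\epsilon\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:region}, achievability]
Put $u=q-q_0$. By Eq.~\eqref{eq:split}, $c=c_0-2u$. The conditions~\eqref{eq:a}--\eqref{eq:c} become
\begin{equation}\label{eq:rewritten}
e\ge e_0+|u|,\qquad e+r\ge e_0+r_0+u.
\end{equation}
Entanglement in excess of $e_0+|u|$ can be measured to give shared randomness. The rate of randomness available is therefore at least $r_0+u-|u|$.

If $u\ge0$, this rate is at least $r_0$. Run the protocol of Proposition~\ref{prop:basic}, and send $2u$ of its bits per letter by superdense coding.

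If $u<0$, teleport $|u|$ of its qubits per letter. The available randomness may now fall short of $r_0$ by $2|u|$. However, teleportation produces $2|u|$ bits per letter that are known to both parties, uniform, and independent of the output. Run $b$ blocks in succession, and let each block use the bits produced in the previous one. Only the first block needs extra randomness, at an overall rate $O(1/b)$. Let $b\to\infty$.
\end{IEEEproof}

\subsection{Converse Bound}

We begin with a single letter. The constant $\delta$ below does not depend on the dimension of $U$.

\begin{lemma}\label{lem:stable}
For every $\eta>0$ there is $\delta>0$ such that every state $\sigma_{RBU}$ with $\|\sigma_{RB}-\omega\|_1\le\delta$ and $I(R:U|B)_\sigma\le\delta$ satisfies
\begin{equation}\label{eq:stable}
S(B|U)_\sigma-S(G|U)_\sigma\ge S(Q|J)-\eta.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Suppose that states $\sigma^{(a)}$, $a=1,2,\dots$, violate Eq.~\eqref{eq:stable}, while $\sigma^{(a)}_{RB}\to\omega$ and $I(R:U|B)_{\sigma^{(a)}}\to0$. The system $U$ may depend on $a$. By Lemma~\ref{lem:tools}(i), there are channels $\mathcal R_a:B\to BU$ with
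\begin{equation}
\|\sigma^{(a)}-\mathcal R_a(\omega)\|_1\to0.
\end{equation}
Let $V_a:B\to B\otimes F$ be a Stinespring isometry of $\Tr_U\circ\mathcal R_a$, where $F$ has the fixed dimension $|B|^2$. A dilation of $\mathcal R_a$ is also a dilation of $\Tr_U\circ\mathcal R_a$. By the uniqueness of dilations, there is a channel $\mathcal T_a:F\to U$ such that $\mathcal R_a(\cdot)=\mathcal T_a(V_a\cdot V_a^\dagger)$.

Pass to a subsequence along which $V_a\to V$. Then $\Tr_FV\omega V^\dagger=\omega$, so $V$ has the form given in Lemma~\ref{lem:KI}. Consequently
\begin{equation}
\tilde\sigma^{(a)}:=\mathcal T_a(V\omega V^\dagger)=\bigoplus_jp_j\,\omega^j_{RQ_j}\otimes\theta^{j,a}_{N_jU}
\end{equation}
for some states $\theta^{j,a}$, and $\|\sigma^{(a)}-\tilde\sigma^{(a)}\|_1\to0$. For $\tilde\sigma^{(a)}$, the left side of Eq.~\eqref{eq:stable} equals $S(BU)-S(GU)=S(Q|J)$. The continuity bound of Lemma~\ref{lem:tools}(ii) does not involve $|U|$, so we have a contradiction.
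\end{IEEEproof}

The lemma extends to $n$ letters with no loss that grows with $n$.

\begin{proposition}\label{prop:key}
For every $\eta>0$ there is $\delta>0$ such that the following holds for all $n$. Let $\sigma_{R^nB^nEC}$ be classical on $C$, and suppose that
\begin{equation}\label{eq:hyp}
\|\bar\sigma-\omega\|_1\le\delta,\qquad S(R^n|B^nEC)_\sigma\ge n\big(S(R|B)-\delta\big).
\end{equation}
Then
\begin{align}
S(B^nE|C)_\sigma&\ge H(J^n|C)_\sigma+n\big(S(Q|J)-\eta\big),\label{eq:key}\\
S(R^n|J^n)_\sigma&\le n\big(S(R|J)+\eta\big).\label{eq:keytwo}
\end{align}
\end{proposition}
\begin{IEEEproof}
Let $U_i=G_1\cdots G_{i-1}B_{i+1}\cdots B_nEC$, and embed all the $U_i$ in one space. Define
\begin{equation}
\xi_{RBU}:=\frac1n\sum_{i=1}^n\sigma_{R_iB_iU_i}\otimes\proj i,
\end{equation}
where the index $i$ is part of $U$. Then $\xi_{RB}=\bar\sigma$. By data processing and the subadditivity of conditional entropy,
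\begin{equation}
S(R|BU)_\xi=\frac1n\sum_iS(R_i|B_iU_i)_\sigma\ge\frac1n\sum_iS(R_i|B^nEC)_\sigma\ge\frac1nS(R^n|B^nEC)_\sigma.
\end{equation}
It follows that
\begin{equation}
I(R:U|B)_\xi\le S(R|B)_{\bar\sigma}-S(R|B)_\omega+\delta.
\end{equation}
The right side tends to zero with $\delta$, so Lemma~\ref{lem:stable} applies to $\xi$ once $\delta$ is small. Replacing $B_i$ by $G_i$ one position at a time gives
\begin{align}
S(B^nEC)_\sigma-S(G^nEC)_\sigma&=\sum_i\big[S(B_i|U_i)_\sigma-S(G_i|U_i)_\sigma\big]\nonumber\\
&=n\big[S(B|U)_\xi-S(G|U)_\xi\big]\ge n\big(S(Q|J)-\eta\big).
\end{align}
For each value of $C$, the state of $G^nE$ is block diagonal in $j^n$. Hence $S(G^nE|C)_\sigma\ge H(J^n|C)_\sigma$, and Eq.~\eqref{eq:key} follows.

Subadditivity and concavity give $S(R^n|J^n)_\sigma\le nS(R|J)_{\bar\sigma}$. Equation~\eqref{eq:keytwo} follows by continuity.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:region}, converse]
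Take protocols that achieve $(c,q,e,r)$. For each value of $C:=(K,L)$, dilate Bob's decoder to an isometry $MT\to B^nE$. Alice's operation does not change the state of $R^nTK$, so $I(R^n:TK)=0$. Therefore
\begin{align}
I(R^n:B^nEC)&=I(R^n:L|TK)+I(R^n:M|TKL)\nonumber\\
&\le\log|L|+2\log|M|\le nI(R:B)+o(n).
\end{align}
The state of $R^n$ is exactly $\omega_R^{\otimes n}$, and $\bar\sigma\to\omega$. So for each $\eta>0$ the hypotheses~\eqref{eq:hyp} hold for large $n$. Since $S(B^nE|C)=S(MT|C)\le\log(|M||T|)$, Eq.~\eqref{eq:key} yields
\begin{equation}\label{eq:master}
n(q+e)\ge H(J^n|KL)+nS(Q|J)-o(n).
\end{equation}
Dropping the first term on the right gives Eq.~\eqref{eq:a}.

Next, $\log|L|\ge I(R^n:L|K)=I(R^n:KL)$, and $H(J^n|KL)\ge I(R^n:J^n|KL)$. By Eq.~\eqref{eq:keytwo},
\begin{equation}
\log|L|+H(J^n|KL)\ge I(R^n:J^n)\ge nI(R:J)-o(n).
\end{equation}
Together with Eq.~\eqref{eq:master}, this is Eq.~\eqref{eq:b}.

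Finally, the law of $J^n$ approaches $p^n$ in total variation, so
\begin{equation}
\log(|K||L|)+H(J^n|KL)\ge H(J^n)\ge nH(J)-o(n).
\end{equation}
Together with Eq.~\eqref{eq:master}, this is Eq.~\eqref{eq:c}.
\end{IEEEproof}

\section{Simulation without Entanglement}\label{sec:sr}

This section proves Theorem~\ref{thm:sr}. Throughout, $R=X$ is classical.

\subsection{Achievability Bound}

The entanglement used in Proposition~\ref{prop:basic} can be distributed by sending qubits. So every decomposition of the form~\eqref{eq:KI} gives
\begin{equation}\label{eq:upper}
\RSR\le c_0+q_0+e_0=I(X:J)+S(Q|J)=\chi+S(Q|XJ).
\end{equation}
For a decomposition as in Eq.~\eqref{eq:flagged}, the last term vanishes. Also $\RSR\ge\chi$, because $I(X^n:B^n)_\sigma\le I(X^n:LM|K)\le\log(|L||M|)$ when there is no entanglement. Thus (iii) implies (i).

In the Koashi--Imoto decomposition of $\omega_{XB}$, each output has the form $\rho_x=\bigoplus_jp(j|x)\rho_{x,j}\otimes\tau^j$. The quantity $S(Q|XJ)$ is the average entropy of the states $\rho_{x,j}$. Thus (ii) implies (iii).

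Commuting states have the form~\eqref{eq:flagged} with one-dimensional blocks. Conversely, if states of this form have full rank, then every $Q_j$ is one dimensional and the states commute.

It remains to prove Eq.~\eqref{eq:sc} when $S(Q|XJ)>0$. This will also show that (i) implies (ii).

\subsection{Converse Bound}

\begin{lemma}\label{lem:small}
Suppose that $S(Q|XJ)>0$. There is $\delta_0\in(0,1)$ such that the following holds for all $n$. Let $\sigma_{X^nB^nEK}$ be classical on $X^n$ and $K$, with
\begin{equation}
H(X^n|K)\ge n\big(H(X)-\delta_0\big),\qquad S(B^nE|K)\le n(\chi+\delta_0).
\end{equation}
Then $\|\bar\sigma-\omega\|_1>\delta_0$.
\end{lemma}
\begin{IEEEproof}
Put $\eta=S(Q|XJ)/4$, let $\delta$ be given by Proposition~\ref{prop:key}, and take $\delta_0=\frac12\min\{\delta,\eta,1\}$. Suppose that $\|\bar\sigma-\omega\|_1\le\delta_0$. Because $X^n$ is classical, $I(X^n:B^nE|K)\le S(B^nE|K)$. Hence
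\begin{equation}
S(X^n|B^nEK)\ge n\big(H(X)-\chi-2\delta_0\big)=n\big(S(X|B)-2\delta_0\big),
\end{equation}
and Proposition~\ref{prop:key} applies with $C=K$. By Eq.~\eqref{eq:keytwo},
\begin{equation}
H(J^n|K)\ge I(X^n:J^n|K)\ge H(X^n|K)-H(X^n|J^n)\ge n\big(I(X:J)-\delta_0-\eta\big).
\end{equation}
Equation~\eqref{eq:key} now gives
\begin{equation}
\chi+\delta_0\ge I(X:J)+S(Q|J)-\delta_0-2\eta=\chi+2\eta-\delta_0.
\end{equation}
This contradicts $\delta_0\le\eta/2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Eq.~\eqref{eq:sc}]
Take $\delta=\delta_0/2$, and consider a protocol with $\log(|L||M||T|)\le n(\chi+\delta)$. For each value $k$ of $K$, dilate Bob's decoder to an isometry $LMT\to B^nE$. Its image $\mathcal L_k$ has dimension at most $2^{n(\chi+\delta)}$. Let $\sigma^{x^n,k}$ be the state on $\mathcal L_k$ produced on input $x^n$, and let $\sigma^k=\sum_{x^n}P^n(x^n)\proj{x^n}\otimes\sigma^{x^n,k}$. Since $H(X^n|K)=nH(X)$, Lemma~\ref{lem:small} gives the second inequality in Eq.~\eqref{eq:sc} at once. We prove the first in three steps.

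\emph{Step 1: a separating observable.} Choose $\lambda\in(0,\frac12)$ with $h(\lambda)+2\lambda\log|B|\le\delta$, and put $\ell=\lfloor\lambda n\rfloor$. Let $\mathcal L_k^+$ be the span of all vectors $Zv$, where $v\in\mathcal L_k$ and $Z$ acts on at most $\ell$ of the systems $B_i$. Then
\begin{equation}
\dim\mathcal L_k^+\le\dim\mathcal L_k\sum_{a\le\ell}\binom na|B|^{2a}\le2^{n(\chi+\delta_0)}.
\end{equation}
Consider the states $\xi_{X^nB^nE}$ that are classical on $X^n$, have $H(X^n)\ge n(H(X)-\delta_0)$, and are supported on $\mathcal L_k^+$ in $B^nE$. Their average letters $\bar\xi$ form a compact convex set $\mathcal C_k$. By Lemma~\ref{lem:small} with trivial $K$, every element of $\mathcal C_k$ has distance more than $\delta_0$ from $\omega$ in trace norm. The minimax theorem gives a Hermitian operator $Y=\sum_x\proj x\otimes Y_x$ with $\|Y\|\le1$ such that $\Tr Y(\bar\xi-\omega)\ge\delta_0$ on $\mathcal C_k$.

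Put $\theta=\delta_0/5$. Fix a finite $\theta/2$-net $\mathcal Y$ of such operators in operator norm. It depends neither on $n$ nor on the protocol. Replacing $Y$ by a nearby element $Y^k\in\mathcal Y$, we get
\begin{equation}\label{eq:separate}
\Tr Y^k(\bar\xi-\omega)\ge4\theta\qquad\text{for all }\bar\xi\in\mathcal C_k.
\end{equation}
For $Y\in\mathcal Y$ define $O_Y=\frac1n\sum_iY_{X_iB_i}-\Tr(Y\omega)$. Its spectrum lies in $[-2,2]$.

\emph{Step 2: the simulated state rarely gives a small value.} By Hoeffding's inequality, there is $\kappa>0$ such that the words with $P^n(x^n)>2^{-n(H(X)-\delta)}$ have total probability at most $2^{-\kappa n}$. Fix $0<\beta<\min\{\kappa,\delta,\lambda\theta\}$, and write $O=O_{Y^k}$. We claim that, for all $n$ beyond a bound that depends only on these constants,
\begin{equation}\label{eq:rare}
\Pr\nolimits_{\sigma^k}(O\le2\theta)\le2^{-\beta n}.
\end{equation}

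Suppose not. Write $O=\sum_{x^n}\proj{x^n}\otimes O_{x^n}$. Let $\mathcal S$ be the set of words such that
\begin{equation}
P^n(x^n)\le2^{-n(H(X)-\delta)}\quad\text{and}\quad\Pr\nolimits_{\sigma^{x^n,k}}(O_{x^n}\le2\theta)\ge2^{-\beta n-1}.
\end{equation}
For large $n$ we have $P^n(\mathcal S)\ge2^{-\beta n-2}$. The conditional distribution $P^n(\cdot|\mathcal S)$ then has all its probabilities at most $2^{-n(H(X)-\delta_0)}$, and so has entropy at least $n(H(X)-\delta_0)$.

For $x^n\in\mathcal S$, let $\xi^{x^n}$ be the state proportional to
\begin{equation}
(2-O_{x^n})^\ell\,\sigma^{x^n,k}\,(2-O_{x^n})^\ell.
\end{equation}
Each term in the expansion of $(2-O_{x^n})^\ell$ acts on at most $\ell$ systems, so $\xi^{x^n}$ is supported on $\mathcal L_k^+$. Moreover,
\begin{equation}
\Pr\nolimits_{\xi^{x^n}}(O_{x^n}>3\theta)\le\frac{(2-3\theta)^{2\ell}}{(2-2\theta)^{2\ell}\,2^{-\beta n-1}}\le2^{\beta n+1}\Big(1-\frac\theta2\Big)^{2\ell},
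\end{equation}
which tends to zero because $\beta<\lambda\theta$. The state $\xi=\sum_{x^n}P^n(x^n|\mathcal S)\proj{x^n}\otimes\xi^{x^n}$ therefore has $\bar\xi\in\mathcal C_k$ and
\begin{equation}
\Tr Y^k(\bar\xi-\omega)=\Tr O\xi\le3\theta+o(1).
\end{equation}
This contradicts Eq.~\eqref{eq:separate} and proves the claim.

\emph{Step 3: the fidelity.} Group the values of $k$ according to $Y^k$. This writes $\sigma_{X^nB^n}=\sum_{Y\in\mathcal Y}\sigma^Y$, with subnormalized states $\sigma^Y$. By Eq.~\eqref{eq:rare}, $\sigma^Y$ has weight at most $2^{-\beta n}$ on the event $O_Y\le2\theta$. By Hoeffding's inequality, $\omega^{\otimes n}$ has weight at most $e^{-2n\theta^2}$ on the complementary event. Now $\sqrt F$ does not decrease under a measurement. It is also subadditive in each argument, since $\Tr\sqrt{Z+Z'}\le\Tr\sqrt Z+\Tr\sqrt{Z'}$ for $Z,Z'\ge0$. Hence
\begin{equation}
\sqrt{F(\sigma_{X^nB^n},\omega^{\otimes n})}\le\sum_{Y\in\mathcal Y}\sqrt{F(\sigma^Y,\omega^{\otimes n})}\le|\mathcal Y|\big(e^{-n\theta^2}+2^{-\beta n/2}\big).
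\end{equation}
This completes the proof of Theorem~\ref{thm:sr}.
\end{IEEEproof}

\section{Incompressible Channels}\label{sec:gap}

This section proves Theorem~\ref{thm:gap}. Put $d=2^m$.

\subsection{Achievability Bound}

Let $t=1$. For each vector $\ket z$ of the computational basis, put $p(z|x)=\langle z|\rho_x|z\rangle$. When this is positive, let $\varphi_{x,z}$ be the normalization of $\Pi_x\ket z$. Then
\begin{equation}
\sum_zp(z|x)\proj{\varphi_{x,z}}=\frac2d\sum_z\Pi_x\proj z\Pi_x=\rho_x.
\end{equation}
So it is enough to simulate the channel $x\mapsto\sum_zp(z|x)\proj z\otimes\proj{\varphi_{x,z}}$ and discard the flag $Z$. By Eq.~\eqref{eq:upper}, this costs at most $I(X:Z)+S(Q|Z)$.

The flag is uniform. Given $x=sg$, it is uniform on half of its values if $g$ is diagonal, and on all of them otherwise. A fraction $\frac{d-1}{d^2-1}$ of the inputs is diagonal, so $I(X:Z)=\frac1{d+1}$.

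We use the identity $\sum_{g\in\mathcal P_m}g\proj zg=d\cdot1$. It shows that the state of $Q$ given $Z=z$ is
\begin{equation}
2\,\mathbb E_x\,\Pi_x\proj z\Pi_x=\frac12\proj z+\frac{d\cdot1-\proj z}{2(d^2-1)}.
\end{equation}
This state has weight $w=\frac d{2(d+1)}$ orthogonal to $\ket z$, so $S(Q|Z)\le1+wm$. For $m\ge2$ we conclude that
\begin{equation}
\RSR\le\frac1{d+1}+1+\frac m2-\frac m{2(d+1)}\le\frac m2+1.
\end{equation}

\subsection{Converse Bound}

The idea is that a decoder with a small input space cannot control many Pauli observables.

\begin{lemma}\label{lem:pauli}
Let $\mathcal D$ be a channel from a space of dimension $D$ to $b$ qubits, with adjoint $\mathcal D^\dagger$. Then
\begin{equation}
\sum_{g\in\mathcal P_b}\mathcal D^\dagger(g)^2\le2^bD\cdot1.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $\mathcal D^\dagger(g)=V^\dagger(g\otimes1_E)V$ with an isometry $V$, and let $\Gamma=VV^\dagger$. The sum equals
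\begin{equation}
V^\dagger\Big(\sum_g(g\otimes1)\Gamma(g\otimes1)\Big)V=2^b\,V^\dagger(1\otimes\Gamma_E)V,
\end{equation}
where $\Gamma_E$ is the partial trace of $\Gamma$ over the $b$ qubits. It remains to note that $\|\Gamma_E\|\le\Tr\Gamma=D$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bounds in Theorem~\ref{thm:gap}]
Consider protocols with errors $\epsilon_n\to0$, and put $D=|L||M||T|$. The target output on input $x^n$ is supported on $\Pi_{x^n}=\bigotimes_i\Pi_{x_i}$. So the simulated output passes the test $\Pi_{x^n}$ with average probability at least $1-\epsilon_n$. Fix a value of $K$ for which this remains true, and let $\mathcal D:LMT\to B^n$ be the corresponding decoder. Then
\begin{equation}\label{eq:accept}
\mathbb E\,a(X^n)\ge1-\epsilon_n,\qquad\text{where }a(x^n):=\|\mathcal D^\dagger(\Pi_{x^n})\|.
\end{equation}

An input word consists of operators $g_{ij}$ and signs $s_{ij}$, for $i\le n$ and $j\le t$. Put
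\begin{equation}
\hat g_j=\bigotimes_{i=1}^ng_{ij},\qquad A_j=\mathcal D^\dagger(\hat g_j),\qquad A=A_t\cdots A_1.
\end{equation}
The $A_j$ are Hermitian contractions and do not depend on the signs. We estimate $\mathbb E\|A\|_2^2$ from both sides.

Fix the operators $g_{ij}$. As the sign array $s$ runs over its $2^{tn}$ values, the projectors $\Pi_s:=\Pi_{x^n}$ sum to the identity. Hence so do the operators $\Lambda_s=\mathcal D^\dagger(\Pi_s)$. Let $u_s$ be a unit eigenvector of $\Lambda_s$ for its largest eigenvalue $a_s$. With $\varepsilon_j=\prod_is_{ij}$ we have $\varepsilon_j\hat g_j\ge2\Pi_s-1$. Therefore $\varepsilon_j\langle u_s|A_j|u_s\rangle\ge2a_s-1$, and
\begin{equation}
\|A_ju_s-\varepsilon_ju_s\|^2\le4(1-a_s).
\end{equation}
Applying the $t$ contractions in turn gives $\|Au_s\|\ge1-2t\sqrt{1-a_s}$. Since $\Lambda_s\ge a_s\proj{u_s}$,
\begin{equation}
\|A\|_2^2=\sum_s\Tr(A^\dagger A\Lambda_s)\ge\sum_sa_s\|Au_s\|^2.
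\end{equation}
By Eq.~\eqref{eq:accept}, $a(X^n)\to1$ in probability. Averaging over the operators $g_{ij}$, we obtain
\begin{equation}\label{eq:low}
\mathbb E\|A\|_2^2\ge(1-o(1))\,2^{tn}.
\end{equation}

For the other side, the number of commuting independent lists $(g_1,\dots,g_t)$ in $\mathcal P_m$ is
\begin{equation}
\nu=\prod_{j=0}^{t-1}\big(2^{2m-j}-2^j\big).
\end{equation}
So each value of $(\hat g_1,\dots,\hat g_t)$ has probability at most $\nu^{-n}$. Extend the sum that defines the expectation to all of $\mathcal P_{mn}^t$. Lemma~\ref{lem:pauli} gives $\sum_g\|\mathcal D^\dagger(g)Z\|_2^2\le d^nD\|Z\|_2^2$ for every operator $Z$. Using this $t$ times, and $\|1\|_2^2=D$, we get
\begin{equation}\label{eq:high}
\mathbb E\|A\|_2^2\le\nu^{-n}(d^nD)^t\,D.
\end{equation}

Equations~\eqref{eq:low} and~\eqref{eq:high} imply
\begin{equation}
(t+1)(c+q+e)\ge t+\log\nu-tm.
\end{equation}
For $t=1$ we have $\nu=4^m-1$, which gives the lower bound in Eq.~\eqref{eq:gapone}. In general $\prod_{j<t}(1-4^{j-m})\ge\frac23$, so $\log\nu\ge2mt-\frac{t(t-1)}2-1$. Hence $(t+1)(c+q+e)\ge mt-\frac{t(t+1)}2$, which is Eq.~\eqref{eq:gap}.
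\end{IEEEproof}

\section{Conclusion and Discussion}\label{sec:conclusion}

The reverse Shannon theorem with shared randomness does not extend to quantum outputs, except for combinations of the commuting and the pure case. The entanglement assumed in the quantum theory is therefore necessary. At the optimal communication rate, the amount required is fixed by the Koashi--Imoto decomposition of the output: shared randomness can pay for the classical part, and only for that part.

We have not determined $\RSR$ when it exceeds $\chi$. The gap in Theorem~\ref{thm:sr} comes from a compactness argument and is not explicit, and Theorem~\ref{thm:gap} covers only one family. The flagged pure-state decompositions used in Section~\ref{sec:gap} give a single-letter upper bound for every ensemble, and it would be good to know whether the best of them is optimal. The value of the strong converse exponent under shared randomness is open as well.

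Theorem~\ref{thm:region} concerns i.i.d.\ inputs and the optimal communication rate. It leaves open the tradeoff at higher rates. For worst-case inputs it gives only a converse, and achievability there has to deal with entanglement spread~\cite{BDHSW}.

\appendix[Miscellaneous Lemmas]

The following published results are used in the proofs.

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}[(i)]
\item Recoverability~\cite{FawziRenner}: For every state $\sigma_{RBU}$ there is a channel $\mathcal R:B\to BU$ such that
\begin{equation}
I(R:U|B)_\sigma\ge-\log F\big(\sigma_{RBU},\mathcal R(\sigma_{RB})\big).
\end{equation}
\item Continuity~\cite{AlickiFannes,Winter16}: If $\frac12\|\rho_{AC}-\sigma_{AC}\|_1\le\epsilon\le1$, then
\begin{equation}
|S(A|C)_\rho-S(A|C)_\sigma|\le2\epsilon\log|A|+(1+\epsilon)\,h\Big(\frac\epsilon{1+\epsilon}\Big).
\end{equation}
\item Soft covering~\cite{AhlswedeWinter,ChengGao}: Let $\{p_j,\rho^j\}$ be an ensemble with average state $\rho$ and Holevo information $I$. Draw $N\ge2^{n(I+\epsilon)}$ words $j^n(l)$ independently from $p^n$, where $\epsilon>0$ is fixed. Then, as $n\to\infty$,
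\begin{equation}
\mathbb E\,\Big\|\frac1N\sum_l\rho^{j^n(l)}-\rho^{\otimes n}\Big\|_1\to0.
\end{equation}
\item State splitting~\cite{Devetak,ADHW}: Let $\phi_{RQA'}$ be pure, and let Alice hold the systems $QA'$ of $n$ copies. She can transfer $Q^n$ to Bob, with vanishing error on the global state, using qubits at any rate above $\frac12I(R:Q)_\phi$ and maximal entanglement at any rate above $S(Q)_\phi-\frac12I(R:Q)_\phi$.
\end{enumerate}
\end{lemma}

\end{document}
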